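\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbH}{{\mathbb H}}

\begin{document}
\title{Isometries of hyperbolic small covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a small cover of a compact right-angled hyperbolic polytope
$P$.  We show that the deck transformations of $M\rightarrow P$ are
precisely the isometries of $M$ that act trivially on
$H_1(M;\bbZ_2)$.  This gives a short proof of the theorem of Garrison
and Scott that isometric small covers of a regular polytope are
equivalent, and it removes the assumption of regularity.
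\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\bbH^n$ be a compact right-angled polytope.  A small cover
of $P$, in the sense of Davis and Januszkiewicz \cite{DJ}, is a closed
hyperbolic manifold $M$ assembled from $2^n$ copies of $P$, with a deck
group $T\cong(\bbZ_2)^n$ permuting the copies.  Garrison and Scott
\cite[Theorem~3.3]{GS} proved that when $P$ is regular, two small covers
are isometric only if their gluing patterns agree up to a symmetry of
$P$.  Their proof uses a cubical subdivision to bound the distance
between any two disjoint facets, deduces that the shortest closed
geodesics of $M$ are the loops lying over the edges of $P$, and then
rebuilds the cell structure of $M$ from these loops.

In this note we derive the theorem from a single observation:
\[
T=\{\text{isometries of $M$ acting trivially on }H_1(M;\bbZ_2)\}.
\]
The right side makes no reference to $P$, so an isometry between small
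covers must match their deck groups.  To prove the equality, we compare
the loop over an edge only with curves in its own homology class.  The
one metric fact this requires is that a common perpendicular is the
unique shortest path between two hyperplanes.  The subdivision, the
classification of shortest geodesics and the rebuilding of cells all
drop out.  So does regularity: the theorem holds for every $P$, and even
for small covers of two different polytopes.

The idea of recognizing the loops over edges by their length comes from
\cite{GS}, and the last step of our proof follows
\cite[Proposition~2.4]{GS}.  That these loops span $H_1(M;\bbZ_2)$ is
known from \cite[Section~3]{DJ}; we give a direct proof.  For $n=3$ the
theorem was extended to all $P$ by Buchstaber, Erokhovets, Masuda, Panov
and Park \cite{BEMPP}.  Their much longer argument, which passes through
moment-angle manifolds, shows that even the mod $2$ cohomology ring
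determines the small cover.  We know of no earlier treatment of
arbitrary $P$ in dimensions $2$ and $4$.

\section{Definitions and preliminary facts}

Throughout, $P$ is a compact right-angled convex polytope in $\bbH^n$
with $n\geq 2$, and $W=W_P$ is the group generated by the reflections
$s_F$ in its facets $F$.  We use the following textbook facts (see
\cite{Vi}).  Each vertex of $P$ lies on exactly $n$ facets.  Each
$W$-orbit meets $P$ exactly once, and the stabilizer $W_x$ of $x\in P$
is generated by the $s_F$ with $x\in F$.  The tiles $wP$ are the
closures of the regions into which the mirrors of the reflections in $W$
cut $\bbH^n$.

\begin{definition}\label{def:cover}
A homomorphism $\lambda:W\rightarrow(\bbZ_2)^n$ is a {\em characteristic
function} if it restricts to an isomorphism on $W_v$ for every vertex
$v$.  Its kernel $\Gamma_\lambda$ then acts freely on $\bbH^n$, and
$M_\lambda=\bbH^n/\Gamma_\lambda$ is called a {\em small cover} of $P$.
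Small covers $M_\lambda$ of $P$ and $M_\mu$ of $Q$ are {\em equivalent}
if there are an isometry $a$ of $\bbH^n$ with $a(P)=Q$ and an element
$g\in GL_n(\bbZ_2)$ such that
\[
\lambda(w)=g\bigl(\mu(awa^{-1})\bigr)\qquad\text{for all }w\in W_P.
\]
\end{definition}

For $P=Q$ these are the definitions of \cite[Section~2]{GS}.

Let $M=M_\lambda$.  The {\em deck group} $T=T_\lambda=W/\Gamma_\lambda$
acts isometrically on $M$, with quotient map $\pi:M\rightarrow P$.  We
identify $P$ with its image in $M$.  Then $M$ is a cell complex whose
cells are the faces of the translates $tP$, and $\pi$ restricts to the
isometry $t^{-1}$ on $tP$.  In particular, $\pi$ preserves the lengths
of piecewise geodesic paths.

A point of $P$ lying on $k$ facets has $2^{n-k}$ preimages.  In normal
coordinates at this point, its stabilizer in $T$ changes the signs of
$k$ coordinates, and $\pi$ replaces these coordinates by their absolute
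values.  From this local picture we read off the preimages of faces.

\begin{enumerate}
\item[(a)] A vertex $v$ is its own preimage.  The edges at $v$ give $n$
orthogonal axes in the tangent space at $v$, and $T$ acts there as the
group of all $2^n$ sign changes along these axes.
\item[(b)] For a facet $F$, the set $M_F=\pi^{-1}(F)$ is a closed
embedded hypersurface.
\item[(c)] For an edge $E$, the set $M_E=\pi^{-1}(E)$ is a simple closed
geodesic, the {\em edge loop} of $E$.  It consists of $E$ and a second
copy $E^*$ with the same endpoints.  If $F$ is one of the two facets
that meet $E$ only in an endpoint, then $E$ is orthogonal to $F$, and
$M_E$ meets $M_F$ transversely in exactly one point.
\end{enumerate}

\section{The main theorem}

We write $H_1(M)$ for $H_1(M;\bbZ_2)$, and $l$ for length.

\begin{lemma}\label{lem:shortest}
The edge loop $M_E$ is the only closed geodesic of length $2\,l(E)$ in
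its class in $H_1(M)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be such a geodesic, and let $F$ and $F'$ be the facets at
the two ends of $E$.  By (c), the class of $M_E$ has mod $2$
intersection number $1$ with both $M_F$ and $M_{F'}$, so $\alpha$ meets
both.  Hence $\pi\circ\alpha$ is made up of two paths between $F$ and
$F'$, of total length $2\,l(E)$.  But $E$ is a common perpendicular of
the hyperplanes spanned by $F$ and $F'$, so it is the unique shortest
path between them.  Both paths therefore run along $E$, and
$\alpha=M_E$.
\end{proof}

\begin{lemma}\label{lem:span}
The edge loops span $H_1(M)$.
\end{lemma}

\begin{proof}
The $1$-cells of $M$ are the arcs $E$ and $E^*$.  Given a cellular mod
$2$ cycle, add $M_E=E+E^*$ to it for each $E^*$ that it contains.  The
resulting cycle lies in $P$, which is contractible.
\end{proof}

\begin{proposition}\label{prop:deck}
An isometry of $M$ belongs to $T$ if and only if it acts trivially on
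$H_1(M)$.
\end{proposition}

\begin{proof}
Elements of $T$ preserve every edge loop, so they act trivially by
Lemma~\ref{lem:span}.

Conversely, an isometry $f$ that acts trivially preserves every edge
loop, by Lemma~\ref{lem:shortest}.  Choose a vertex $v$.  It is the only
common point of the $n$ edge loops through it, so $f$ fixes $v$, and
$df_v$ preserves each of the $n$ axes.  By (a), $df_v=dt_v$ for some
$t\in T$.  An isometry of a connected manifold is determined by its
value and derivative at one point, so $f=t$.
\end{proof}

\begin{remark}
Negative curvature enters through the uniqueness of the common
perpendicular.  Over a Euclidean square the proposition is false: the
flat torus is a small cover, and all of its translations act trivially
on homology.
\end{remark}

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be compact right-angled polytopes in $\bbH^n$.  A small
cover $M_\lambda$ of $P$ is isometric to a small cover $M_\mu$ of $Q$ if
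and only if the two are equivalent.
\end{theorem}

\begin{proof}
The isometry $a$ in an equivalence conjugates $\Gamma_\lambda$ to
$\Gamma_\mu$, and so descends to an isometry
$M_\lambda\rightarrow M_\mu$.

Conversely, let $\phi:M_\lambda\rightarrow M_\mu$ be an isometry, and
lift it to an isometry $a$ of $\bbH^n$.  By Proposition~\ref{prop:deck},
$\phi T_\lambda\phi^{-1}=T_\mu$.  Since $W_P$ and $W_Q$ consist of all
lifts of elements of $T_\lambda$ and $T_\mu$, respectively, we have
\[
a\Gamma_\lambda a^{-1}=\Gamma_\mu\qquad\text{and}\qquad aW_Pa^{-1}=W_Q.
\]
By the second equation, $a$ takes mirrors to mirrors, so $a(P)=uQ$ for
some $u\in W_Q$.  Replacing $a$ by $u^{-1}a$ preserves both equations
and gives $a(P)=Q$.  Now $\lambda$ and $w\mapsto\mu(awa^{-1})$ are
surjections onto $(\bbZ_2)^n$ with the same kernel, so they differ by an
element of $GL_n(\bbZ_2)$.
\end{proof}

The theorem of Garrison and Scott is the case in which $P=Q$ is regular.
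Mostow's theorem \cite{Mo}, that closed hyperbolic manifolds of
dimension $n\geq 3$ with isomorphic fundamental groups are isometric,
now yields the topological version.

\begin{corollary}\label{cor:homeo}
For $n\geq 3$, small covers of compact right-angled polytopes in
$\bbH^n$ are homeomorphic exactly when they are equivalent.
\end{corollary}

\section{Small covers of the dodecahedron and $120$-cell}

Corollary~\ref{cor:homeo} is what turns an enumeration of characteristic
functions into a topological classification.  Such enumerations, which
we do not repeat, give $25$ small covers of the dodecahedron \cite{GS}
and $56$ orientable small covers of the $120$-cell \cite{MZ}.

The isometry groups are also determined.  Let $A_\lambda$ be the group
of symmetries of $P$ that normalize $\Gamma_\lambda$.  The proof of
Theorem~\ref{thm:main}, with $\mu=\lambda$, shows that the normalizer of
$\Gamma_\lambda$ in $\operatorname{Isom}(\bbH^n)$ is
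$W\rtimes A_\lambda$.  Hence
\[
\operatorname{Isom}(M_\lambda)=T_\lambda\rtimes A_\lambda.
\]
This formula appears in \cite[Section~4]{GS} for the dodecahedron and is
used there for the $120$-cell.  We now have it for every $P$, together
with the fact that $A_\lambda$ acts faithfully on $H_1(M_\lambda)$.

\begin{remark}
Small covers are introduced in \cite{GS} as quotients by torsion-free
subgroups $\Gamma\subset W$ of the least possible index, $2^n$.  This
agrees with Definition~\ref{def:cover} \cite[Proposition~2.1]{GS}.  We
have not used this fact, but include a proof for completeness.  Each
$W_v$ acts freely on $W/\Gamma$, so the index is at least $2^n$; if it
equals $2^n$, these actions are simply transitive.  Let $E$ be an edge
with endpoints $v,v'$ and end facets $F,F'$.  The group
$K=W_v\cap W_{v'}$ has two orbits on $W/\Gamma$, and both $s_F$ and
$s_{F'}$ interchange them.  So $s_{F'}$ agrees at one point with some
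$u\in s_FK$.  As $s_{F'}$ and $u$ are involutions commuting with $K$,
they agree everywhere.  Thus $W_v$ and $W_{v'}$ induce the same
permutation group.  Since the edge graph is connected, $W$ induces this
group too, and $\Gamma$ is the kernel of the resulting characteristic
function.
\end{remark}

\end{document}
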